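\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage[margin=30mm]{geometry}
\usepackage{amsmath,amssymb,array}

\newcommand{\leqs}{\leqslant}
\newcommand{\geqs}{\geqslant}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Out}{\operatorname{Out}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Li}{{\rm L}}
\newcommand{\Un}{{\rm U}}
\newcommand{\Sp}{{\rm Sp}}
\newcommand{\POm}{{\rm P}\Omega}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{problem}{Problem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\title{Composition factors of prime spectrum minimal groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A finite group is prime spectrum minimal if no proper subgroup has order divisible by all the primes that divide the order of the group. Every finite group has a prime spectrum minimal subgroup with the same prime divisors. The simple groups with this property are known from work of Liebeck, Praeger and Saxl. However, the property does not pass to composition factors, and Maslova and Revin asked which simple groups occur as composition factors of prime spectrum minimal groups. In this paper we give a complete answer. In particular, infinitely many simple groups occur without being prime spectrum minimal themselves. We also prove that prime spectrum minimal groups can have arbitrarily large nonsoluble length.
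\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a finite group and let $\pi(G)$ be the set of prime divisors of $|G|$, which is called the \emph{prime spectrum} of $G$. We say that $G$ is \emph{prime spectrum minimal} if $\pi(H)\neq\pi(G)$ for every proper subgroup $H$ of $G$. Each finite group contains such a group with the same prime spectrum, so these groups arise as the critical cases in problems about $\pi(G)$. For example, a theorem of Lucchini, Morigi and Shumyatsky \cite{LMS} implies that they are $2$-generated, and Problem 17.125 in the Kourovka Notebook \cite{Kou}, posed by Shumyatsky, amounts to asking whether they are generated by two conjugate elements.

A natural source of examples is the class of groups in which every maximal subgroup is a Hall subgroup. This class is very restricted: Maslova \cite{M12} proved that its only nonabelian composition factors are $\Li_2(7)$, $\Li_2(11)$ and $\Li_5(2)$. Prime spectrum minimal groups are much more plentiful. Indeed, Liebeck, Praeger and Saxl \cite[Corollary 5]{LPS} determined the simple groups $S$ that have a proper subgroup $K$ with $\pi(K)=\pi(S)$, and most simple groups have no such subgroup. Their list does contain several infinite families, and a group on the list may still be a composition factor of a prime spectrum minimal group. This led Maslova and Revin \cite{MR} to the following problem (see also \cite{M15}).

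\begin{problem}
Determine the nonabelian composition factors of the prime spectrum minimal finite groups.
\end{problem}

In \cite{MR} many of the groups on the list are ruled out, and the McLaughlin group ${\rm McL}$ is shown to occur. To the best of our knowledge, ${\rm McL}$ is the only group on the list that was known to occur. Our main result solves the problem.

\begin{theorem}\label{t:main}
Let $S$ be a nonabelian finite simple group. Then $S$ is a composition factor of some prime spectrum minimal finite group if and only if $S$ is not isomorphic to a group in the first column of Table \ref{tab:no}.

The groups that occur as composition factors, but are not prime spectrum minimal themselves, are
\[
\Sp_4(2^f)\ (f\geqs 2),\quad \POm_8^+(q),\quad \POm_{4k}^+(q)\ (k\geqs 3,\ q\text{ odd}),
\]
together with $\Un_3(5)$, $\Un_4(3)$, $\Un_6(2)$ and ${\rm McL}$.
\end{theorem}

\begin{table}[ht]
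\[
\begin{array}{lll}\hline
S & K & \text{Conditions}\\ \hline\rule{0pt}{2.6ex}%
A_6 & - & \\
A_n & A_{n-1} & n\geqs 8\text{ composite}\\
{\rm PSp}_4(q) & {\rm PSp}_2(q^2).2 & q\text{ odd}\\
\Sp_{4k}(q) & {\rm O}^-_{4k}(q) & k\geqs 2,\ q\text{ even}\\
\Omega_{4k+1}(q) & \Omega^-_{4k}(q).2 & k\geqs 2,\ q\text{ odd}\\
\Omega^+_{4k}(q) & \Sp_{4k-2}(q) & k\geqs 3,\ q\text{ even}\\
\Li_6(2) & \Li_5(2) & \\
\Un_3(3) & \Li_2(7) & \\
\Sp_6(2) & S_8 & \\
G_2(3) & \Li_2(13) & \\
{}^2F_4(2)' & \Li_2(25) & \\
\Un_5(2),\ {\rm M}_{11},\ {\rm M}_{12} & \Li_2(11) & \\
{\rm HS} & {\rm M}_{22} & \\
{\rm M}_{24},\ {\rm Co}_2,\ {\rm Co}_3 & {\rm M}_{23} & \\ \hline
\end{array}
\]
\caption{The simple groups that do not occur}\label{tab:no}
\end{table}

\begin{remark}
We make two comments on Theorem \ref{t:main}.
\begin{itemize}
\item[(a)] The column headed $K$ in Table \ref{tab:no} gives a proper subgroup with $\pi(K)=\pi(S)$ whose $S$-class is invariant under $\Aut(S)$. The negative half of the theorem is largely due to Maslova and Revin \cite{MR}, and we include its short proof for completeness. The main new content is the positive half.
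\item[(b)] The groups we construct are explicit. For instance, there are prime spectrum minimal groups of shape
\[
\Un_3(5)^{38}.\Li_2(37),\qquad \Sp_4(4)^{74}.\Li_2(73),\qquad \Omega_8^+(2)^{38}.\Li_2(37).
\]
\end{itemize}
\end{remark}

The classification can also be stated without a table.

\begin{corollary}\label{c:main}
A nonabelian finite simple group $S$ is a composition factor of a prime spectrum minimal group if and only if $S\not\cong A_6$ and no $\Aut(S)$-invariant conjugacy class of proper subgroups $K$ of $S$ satisfies $\pi(K)=\pi(S)$.
\end{corollary}

For each group $S$ in the second part of Theorem \ref{t:main}, suitable outer automorphisms move every class of proper subgroups with prime spectrum $\pi(S)$. This alone is not enough, as the case of $A_6$ shows. The top quotient in our construction contributes some small primes of its own, so we need the invariant subgroups of $S$ to miss one of the \emph{other} primes. The next result provides this.

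\begin{theorem}\label{t:primes}
Let $(S,X,\sigma)$ be one of the triples in Table \ref{tab:yes}. Then $X/S$ is a nontrivial cyclic $\{2,3\}$-group, and $\sigma\not\subseteq\pi(M\cap S)$ for every maximal subgroup $M$ of $X$ that does not contain $S$.
\end{theorem}

\begin{table}[ht]
\[
\begin{array}{llll}\hline
S & \text{Conditions} & X & \sigma\\ \hline\rule{0pt}{2.6ex}%
\Sp_4(2^f) & f\geqs 2,\ f\neq 3 & S\langle\gamma\rangle & \pi(S)\setminus\{2,3\}\\
\Sp_4(8) & & S\langle\gamma\rangle & \{3,13\}\\
\POm_8^+(q) & q\geqs 3 & S\langle\tau\rangle & \pi(S)\setminus\{2,3\}\\
\POm_{4k}^+(q) & k\geqs 3,\ q\text{ odd} & S\langle\delta\rangle & \pi(S)\setminus\{2,3\}\\
\Omega_8^+(2) & & S\langle\tau\rangle & \{5,7\}\\
\Un_3(5) & & {\rm PGU}_3(5) & \{5,7\}\\
\Un_4(3) & & {\rm PGU}_4(3) & \{5,7\}\\
\Un_6(2) & & {\rm PGU}_6(2) & \{7,11\}\\
{\rm McL} & & {\rm McL}.2 & \{7,11\}\\ \hline
\end{array}
\]
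\caption{The triples in Theorem \ref{t:primes}}\label{tab:yes}
\end{table}

\begin{remark}
In Table \ref{tab:yes}, the image of $\gamma$ generates the Sylow $2$-subgroup of the cyclic group $\Out(\Sp_4(2^f))$ of order $2f$. We write $\tau$ for a triality graph automorphism of order $3$, and $\delta$ for the automorphism induced by a similarity of the natural module with nonsquare multiplier.
\end{remark}

Our final result concerns normal structure. Recall that the \emph{nonsoluble length} of a finite group is the least number of nonsoluble factors in a normal series whose factors are all soluble or direct products of nonabelian simple groups (see \cite{KS}).

\begin{theorem}\label{t:length}
For every positive integer $k$ there is a prime spectrum minimal group with a unique chief series, which has length $k$ and only nonabelian factors. In particular, prime spectrum minimal groups have unbounded nonsoluble length.
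\end{theorem}

The paper is organised as follows. Section \ref{s:nt} contains two arithmetic lemmas. In Section \ref{s:psm} we give a necessary condition on the chief factors of a prime spectrum minimal group, and then a construction that extends one such group by a power of a simple group. The construction should be viewed as a general form of the ${\rm McL}$ example in \cite{MR}. Theorem \ref{t:primes} is proved in Section \ref{s:primes} by comparing orders with the help of primitive prime divisors. For the orthogonal groups we use a theorem of Hall \cite{Hall} on maximal subgroups that miss at most one prime. The remaining results are proved in Section \ref{s:main}. Our proofs depend on the classification of finite simple groups.

\vspace{2mm}
\noindent\textbf{Notation.} All groups are finite, and simple groups are named as in \cite{KL}. The symbol $\pi(G)$ always denotes a set of primes. We say that a subset $\rho\subseteq\pi(G)$ \emph{detects} $G$ if $\rho\not\subseteq\pi(H)$ for every proper subgroup $H$ of $G$. Thus $G$ is prime spectrum minimal if and only if some subset of $\pi(G)$ detects it.

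\section{Number theoretic preliminaries}\label{s:nt}

Let $a\geqs 2$ and $e\geqs 3$ be integers. A \emph{primitive prime divisor} of $a^e-1$ is a prime $r$ such that $a$ has multiplicative order $e$ modulo $r$. By Zsigmondy's theorem \cite{Zsig}, one exists unless $(a,e)=(2,6)$. Such a prime satisfies $r\equiv 1\pmod e$, so $r\geqs 5$, and it divides $a^j-1$ if and only if $e$ divides $j$.

\begin{lem}\label{l:soluble}
Let $q$ be a prime power and let $n\geqs 8$ be divisible by $4$. Suppose $r$ and $s$ are primitive prime divisors of $q^{n-2}-1$ and $q^{n-4}-1$, respectively. Then no soluble subgroup of ${\rm GL}_n(q)$ has order divisible by $rs$.
\end{lem}

\begin{proof}
Suppose otherwise and let $E$ be a Hall $\{r,s\}$-subgroup of such a group. Let $A$ be a minimal normal subgroup of $E$, so $A$ is an elementary abelian $t$-group with $\{t,u\}=\{r,s\}$. Fix $x\in E$ of order $u$, and let $e$ and $e'$ be the orders of $q$ modulo $t$ and $u$, so that $\{e,e'\}=\{n-2,n-4\}$. Set $V=\mathbb{F}_q^n$. Then $V=[V,A]\oplus C_V(A)$, both summands are $x$-invariant, and every nontrivial irreducible $\mathbb{F}_qA$-module has dimension $e$.

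First assume $e>n/2$. Then $[V,A]$ is irreducible of dimension $e$, and $x$ acts on it as an element of the normaliser of a Singer cycle, which has order $e(q^e-1)$. Since $e'$ does not divide $e$, the prime $u$ does not divide $q^e-1$. Also $u$ does not divide $e$, because $e$ is even and $u\geqs n-3>e/2$ is odd. Hence $x$ is trivial on $[V,A]$. It is trivial on $C_V(A)$ too, since $\dim C_V(A)=n-e<e'$. This is a contradiction.

The only other possibility is $(n,e,e')=(8,4,6)$. Here each homogeneous component of $V$ as an $A$-module has dimension $4$ or $8$. There are at most two components, so $x$ fixes each of them. If there are two, then $x$ is trivial on both because $4<e'$. If there is one, then $A$ spans a field of order $q^4$ in ${\rm End}(V)$ and $x\in{\rm GL}_2(q^4).4$. But $u\geqs 7$ does not divide $4q(q^8-1)$, so once again we have a contradiction.
\end{proof}

The next lemma supplies the top quotients for our construction.

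\begin{lem}\label{l:ell}
Let $\Pi$ be a finite set of primes and let $d=2^a3^b$ with $a,b\geqs 0$. Then there are infinitely many primes $\ell\equiv 1\pmod{2d}$ such that
\begin{itemize}
\item[{\rm (i)}] $\pi(\Li_2(\ell))\cap\Pi\subseteq\{2,3\}$; and
\item[{\rm (ii)}] $\Li_2(\ell)$ is simple and is detected by a set of two primes, both at least $5$.
\end{itemize}
\end{lem}

\begin{proof}
Fix a prime $t\geqs 5$ with $t\notin\Pi$. By the Chinese remainder theorem and Dirichlet's theorem, there are infinitely many primes $\ell\geqs 5$ satisfying
\[
\ell\equiv 1\pmod{2d},\qquad \ell\equiv -1\pmod t,\qquad \ell\equiv 2\pmod r\ \text{ for all } r\in\Pi\setminus\{2,3\}.
\]
For $r\in\Pi\setminus\{2,3\}$ we have $\ell(\ell^2-1)\equiv 6\not\equiv 0\pmod r$, which gives (i).

Let $H<\Li_2(\ell)$ have order divisible by $\ell$. Any two distinct Sylow $\ell$-subgroups generate $\Li_2(\ell)$, so $H$ has just one and therefore lies in a Borel subgroup. Hence $|H|$ divides $\ell(\ell-1)/2$, which is prime to $t$. Thus $\{\ell,t\}$ detects $\Li_2(\ell)$.
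\end{proof}

\section{Prime spectrum minimal groups}\label{s:psm}

We begin with the list from \cite{LPS}, arranged in the form that we need.

\begin{thm}[{\cite[Corollary 5 and Table 10.7]{LPS}}]\label{t:lps}
A nonabelian simple group $S$ has a proper subgroup $K$ with $\pi(K)=\pi(S)$ if and only if $S$ is isomorphic to a group in the first column of Table \ref{tab:no} or Table \ref{tab:yes}.
\end{thm}

Note that the isomorphisms $\Li_4(2)\cong A_8$, $\Un_4(2)\cong{\rm PSp}_4(3)$ and $\Sp_4(2)'\cong A_6$ place these three groups in Table \ref{tab:no}.

\subsection{Chief factors}

The two lemmas in this subsection are standard (compare \cite{MR}).

\begin{lem}\label{l:quot}
Every quotient of a prime spectrum minimal group is prime spectrum minimal.
\end{lem}

\begin{proof}
If $L\trianglelefteq G$ and $\pi(H/L)=\pi(G/L)$, then $\pi(H)=\pi(G/L)\cup\pi(L)=\pi(G)$.
\end{proof}

\begin{lem}\label{l:frattini}
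Let $G$ be prime spectrum minimal, with a minimal normal subgroup $N=S_1\times\dots\times S_n$, where the $S_i$ are nonabelian simple groups. Suppose $1<K<S_1$ and the $S_1$-class of $K$ is invariant under $N_G(S_1)$. Then
\[
\pi(S_1)\not\subseteq\pi(K)\cup\pi(G/N).
\]
\end{lem}

\begin{proof}
Choose $g_i\in G$ with $S_1^{g_i}=S_i$, and set $K_i=K^{g_i}$ and $L=K_1\times\dots\times K_n$. If $g\in G$ and $S_i^g=S_j$, then $g_igg_j^{-1}\in N_G(S_1)$, so $K_i^g$ is conjugate to $K_j$ in $S_j$. Hence $L^g$ is conjugate to $L$ in $N$, and the Frattini argument gives $G=NH$ with $H=N_G(L)$. Since $K$ is not normal in $S_1$, we have $H\neq G$. Now $\pi(H)$ contains $\pi(K)\cup\pi(G/N)$ and differs from $\pi(G)=\pi(S_1)\cup\pi(G/N)$. The result follows.
\end{proof}

\subsection{An extension construction}

The group built in the next proof is an induced extension in the sense of Gross and Kov\'acs \cite{GK}. We will use Scott's lemma \cite[p.~328]{Scott}, which states that a subdirect product in $S^n$, with $S$ nonabelian simple, is a direct product of full diagonal subgroups supported on the parts of a partition of $\{1,\dots,n\}$.

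\begin{prop}\label{p:ext}
Let $S$ be a nonabelian simple group and let $S<X\leqs\Aut(S)$. Let $Q$ be a group with a core-free subgroup $R$ of index $n$, and let $\theta:R\to X/S$ be an epimorphism. Suppose there are nonempty sets $\rho\subseteq\pi(Q)\setminus\pi(S)$ and $\sigma\subseteq\pi(S)\setminus\pi(Q)$ such that the following hold:
\begin{itemize}
\item[{\rm (a)}] $\rho$ detects $Q$.
\item[{\rm (b)}] $\sigma\not\subseteq\pi(M\cap S)$ for each maximal subgroup $M$ of $X$ that does not contain $S$.
\item[{\rm (c)}] $\theta$ does not extend to a homomorphism $R'\to\Out(S)$ for any $R<R'\leqs Q$.
\end{itemize}
Then there is a group $G\leqs X\wr\Sym(n)$ with a unique minimal normal subgroup $N=S^n$, such that $G/N\cong Q$ and $\rho\cup\sigma$ detects $G$.
\end{prop}

\begin{proof}
Let $t_1=1,t_2,\dots,t_n$ be a right transversal for $R$ in $Q$. For $g\in Q$, define $\bar g\in\Sym(n)$ and $h_i(g)\in R$ by $t_ig=h_i(g)t_{i\bar g}$. Then $h_i(gg')=h_i(g)h_{i\bar g}(g')$, so
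\[
g\longmapsto\big(\theta(h_1(g)),\dots,\theta(h_n(g))\big)\,\bar g
\]
is a homomorphism $Q\to(X/S)\wr\Sym(n)$. It is injective because $R$ is core-free. Let $G$ be the full preimage of its image in $X\wr\Sym(n)$.

Then $G$ contains $N=S_1\times\dots\times S_n$, with each $S_i\cong S$, and we identify $G/N$ with $Q$. The factors $S_i$ are permuted transitively and $C_G(N)=1$, so $N$ is the unique minimal normal subgroup of $G$. Moreover $N_G(S_1)/N=R$. Since $h_1(g)=g$ for $g\in R$, an element $y\in N_G(S_1)$ induces an automorphism of $S_1=S$ in the coset $\theta(yN)$.

Let $H$ be a subgroup of $G$ with $\rho\cup\sigma\subseteq\pi(H)$. We must show that $H=G$. No prime in $\rho$ divides $|N|$, so $\rho\subseteq\pi(HN/N)$, and (a) gives $HN=G$. In particular, $H$ is transitive on the factors $S_i$. Also $N_H(S_1)$ maps onto $R$, so the group $Y\leqs X$ that it induces on $S_1$ satisfies $YS=X$.

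Let $K\leqs S$ be the projection of $H\cap N$ to $S_1$. The $n$ projections of $H\cap N$ are all isomorphic, so $\pi(H\cap N)=\pi(K)$. No prime in $\sigma$ divides $|Q|$, and therefore $\sigma\subseteq\pi(K)$. In particular $K\neq 1$.

Suppose $K\neq S$. Then $N_X(K)\neq X$, so $N_X(K)$ lies in a maximal subgroup $M$ of $X$. As $Y$ normalises $K$, we have $MS=X$, and thus $M$ does not contain $S$. But $K\leqs M\cap S$, which contradicts (b).

Hence $K=S$ and $H\cap N$ is a subdirect product. By Scott's lemma, it is a direct product of full diagonal subgroups supported on the parts of an $H$-invariant partition of $\{1,\dots,n\}$. Let $B$ be the part containing $1$ and let $D$ be the corresponding diagonal subgroup, which we identify with $S$ by projecting to $S_1$. Let $H_B$ be the stabiliser of $B$ in $H$ and let $R'$ be its image in $Q$. Now $H_B$ acts on $D$ by conjugation, and $H\cap N$ induces inner automorphisms, so we obtain a homomorphism $R'\to\Out(S)$. The projection $D\to S_1$ commutes with the action of $N_H(S_1)\leqs H_B$, so this homomorphism extends $\theta$. By (c), we have $R'=R$, and hence $|B|=|R':R|=1$. All the parts have the same size, so $H\cap N=N$ and $H=G$.
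\end{proof}

\section{Proof of Theorem \ref{t:primes}}\label{s:primes}

Let $(S,X,\sigma)$ be a triple in Table \ref{tab:yes}. Throughout this section, $M$ is a maximal subgroup of $X$ that does not contain $S$, and $K=M\cap S$. Since $X=MS$, the $S$-class of $K$ is $X$-invariant.

The assertion about $X/S$ is immediate, except perhaps when $X=S\langle\delta\rangle$. In that case $\delta^2$ is induced by an isometry, and $S$ has $2$-power index in the projective isometry group. So $X/S$ is a nontrivial cyclic $2$-group.

\subsection{Symplectic groups}

\begin{prop}\label{p:sp}
Theorem \ref{t:primes} holds if $S=\Sp_4(q)$ with $q=2^f$ and $f\geqs 2$.
\end{prop}

\begin{proof}
The automorphism $\gamma$ is not induced by a semilinear map. So by \cite[Section 14]{Asch} (see also \cite[Table 8.14]{BHR}), $K$ is one of
\[
[q^4]{:}C_{q-1}^2,\qquad C_{q\pm1}^2{:}D_8,\qquad \Sp_4(q_0),\qquad C_{q^2+1}{:}4,\qquad {\rm Sz}(q),
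\]
where $\mathbb{F}_{q_0}$ is a proper subfield of $\mathbb{F}_q$, and $f$ is odd in the last case.

Let $r$ be a primitive prime divisor of $2^{4f}-1$. If $f\neq 3$, let $s$ be a primitive prime divisor of $2^{2f}-1$, and if $f=3$, let $s=3$. In both cases $r,s\in\sigma$, noting that $r=13$ when $f=3$. The prime $r$ does not divide $2(q^2-1)$ or $q_0^4-1$, so it does not divide $|K|$ in the first three cases. In the last two cases, every prime divisor of $|K|$ divides $2(q^2+1)(q-1)$. As $s$ is an odd divisor of $q+1$, it does not divide $|K|$.
\end{proof}

\subsection{Orthogonal groups}

The following is the part of \cite[Theorem 2]{Hall} that concerns the plus type orthogonal groups of dimension divisible by $4$.

\begin{thm}[Hall]\label{t:hall}
Let $S=\POm_n^+(q)$, where $n\geqs 8$ is divisible by $4$ and $(n,q)\neq(8,2)$. Let $M$ be a core-free maximal subgroup of an almost simple group with socle $S$, and set $K=M\cap S$.
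\begin{itemize}
\item[{\rm (i)}] If $\pi(K)=\pi(S)$, then either $K$ is the stabiliser in $S$ of a nonsingular $1$-space, or $n=8$ and $K$ is an irreducible subgroup $\Omega_7(q)$ ($q$ odd) or $\Sp_6(q)$ ($q$ even).
\item[{\rm (ii)}] If $\pi(S)\setminus\pi(K)=\{r\}$, then either $r$ is a primitive prime divisor of $q^i-1$ for some $i\in\{n-2,\,n/2,\,(n-2)/2\}$, or $(n,q,r)=(8,3,13)$. In particular, $r\geqs 5$.
\end{itemize}
\end{thm}

\begin{prop}\label{p:orth}
Theorem \ref{t:primes} holds if $S=\POm_n^+(q)$ and $(n,q)\neq(8,2)$.
\end{prop}

\begin{proof}
Suppose that $\sigma=\pi(S)\setminus\{2,3\}$ is contained in $\pi(K)$. There exist primitive prime divisors $r$ of $q^{n-2}-1$ and $s$ of $q^{n-4}-1$, and both belong to $\sigma$. Applying Lemma \ref{l:soluble} to the preimage of $K$ in $\Omega_n^+(q)$, we see that $K$ is not soluble. So $|K|$ is even by the Feit--Thompson theorem, and thus $\pi(S)\setminus\pi(K)\subseteq\{3\}$. By Theorem \ref{t:hall}(ii), we must have $\pi(K)=\pi(S)$. Therefore $K$ is one of the groups in Theorem \ref{t:hall}(i).

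Assume $n=8$, so $X=S\langle\tau\rangle$. By \cite[Proposition 2.2.4]{Klei}, each $\langle\tau\rangle$-orbit on the $S$-classes of these subgroups contains both a reducible class and an irreducible class. Hence the class of $K$ is not $X$-invariant, which is a contradiction.

Now assume $n\geqs 12$, so $q$ is odd and $X=S\langle\delta\rangle$. Here $K$ is the stabiliser of a nonsingular $1$-space $\langle v\rangle$. This is the only $1$-space fixed by $K$, so $M$ fixes it too. Since $X=MS$, some element of $M$ is induced by a similarity $g$ with nonsquare multiplier $\mu$. Write $vg=\lambda v$. Evaluating the quadratic form on both sides gives $\mu=\lambda^2$, a final contradiction.
\end{proof}

\subsection{The remaining groups}

\begin{prop}\label{p:small}
Theorem \ref{t:primes} holds if $S$ is $\Omega_8^+(2)$, $\Un_3(5)$, $\Un_4(3)$, $\Un_6(2)$ or ${\rm McL}$.
\end{prop}

\begin{proof}
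We use the information on maximal subgroups and conjugacy classes in \cite{Atlas}. For the unitary groups, see also \cite[Tables 8.6, 8.11 and 8.27]{BHR}. Suppose $\sigma\subseteq\pi(K)$.

First let $S=\Omega_8^+(2)$. The maximal subgroups of $S$ with order divisible by $35$ are $\Sp_6(2)$, $2^6{:}A_8$ and $A_9$. So a Sylow $5$-subgroup of $K$ has order $5$. Now $S$ has three classes of subgroups of order $5$, and $\tau$ permutes them cyclically. Since $K$ contains members of exactly one of these classes, the $S$-class of $K$ is not $X$-invariant.

In the other four cases, the maximal subgroups of $S$ with order divisible by both primes in $\sigma$ are as follows.
\[
\begin{array}{llll}\hline
S & X/S & \text{Subgroup} & \text{Number of $S$-classes}\\ \hline
\Un_3(5) & C_3 & A_7 & 3\\
\Un_4(3) & C_4 & A_7 & 4\\
 & & \Li_3(4) & 2\\
\Un_6(2) & C_3 & {\rm M}_{22} & 3\\
{\rm McL} & C_2 & {\rm M}_{22} & 2\\ \hline
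\end{array}
\]
No proper subgroup of $A_7$ or $\Li_3(4)$ has order divisible by $35$, and no proper subgroup of ${\rm M}_{22}$ has order divisible by $77$. So $K$ is itself one of the groups in the table. In each row, $X$ permutes the $S$-classes transitively. Once again the class of $K$ is not $X$-invariant, and this contradiction completes the proof.
\end{proof}

Propositions \ref{p:sp}, \ref{p:orth} and \ref{p:small} together prove Theorem \ref{t:primes}.

\section{Proofs of Theorems \ref{t:main} and \ref{t:length}}\label{s:main}

\subsection{The groups that do not occur}

\begin{lem}\label{l:table}
Let $(S,K)$ be a pair in Table \ref{tab:no} with $S\neq A_6$. Then $\pi(K)=\pi(S)$ and the $S$-class of $K$ is invariant under $\Aut(S)$.
\end{lem}

\begin{proof}
The claim is clear for $S=A_n$, since $n$ is composite and $\Aut(S)=S_n$.

Next consider the four families of classical groups. The equality $\pi(K)=\pi(S)$ follows from the order formulae in \cite[Table 5.1.A]{KL}. Here we use the factorisation $q^{4k}-1=(q^{2k}+1)(q^{2k}-1)$, and the fact that $q^{2k}-1$ is one of the terms $q^{2i}-1$ with $i<2k$. For these groups, every automorphism of $S$ is induced by a semilinear similarity and so preserves the geometric type of $K$. There is just one $S$-class of subgroups of this type, by \cite[Propositions 4.1.6, 4.1.7, 4.3.10 and 4.8.6]{KL}.

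If $S=\Li_6(2)$, we take $K$ to be the stabiliser of a decomposition of the natural module into summands of dimensions $1$ and $5$. These stabilisers form a single class, which is preserved by the inverse-transpose automorphism, and $\pi(K)=\pi(S)=\{2,3,5,7,31\}$. In all the remaining cases, \cite{Atlas} shows that $\pi(K)=\pi(S)$ and that $S$ has a unique class of maximal subgroups isomorphic to $K$.
\end{proof}

\begin{prop}\label{p:no}
No group in the first column of Table \ref{tab:no} is a composition factor of a prime spectrum minimal group.
\end{prop}

\begin{proof}
Suppose $S$ is such a composition factor of $G$. By Lemma \ref{l:quot}, we may assume that $G$ has a minimal normal subgroup $N=S_1\times\dots\times S_n$ with $S_i\cong S$. If $S\neq A_6$, then Lemmas \ref{l:frattini} and \ref{l:table} contradict each other.

So let $S=A_6$. The normalisers in $S$ of a Sylow $3$-subgroup and a Sylow $5$-subgroup are $3^2{:}4$ and $D_{10}$, and their classes are invariant under $\Aut(S)$. Applying Lemma \ref{l:frattini} to each of them, we find that $|G/N|$ is divisible by neither $5$ nor $3$. The only nonabelian simple groups of order prime to $3$ are the Suzuki groups, whose orders are divisible by $5$. Hence $G/N$ is soluble.

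Let $H/N$ be a Hall $2'$-subgroup of $G/N$. As $|N|$ is even, we have $\pi(H)=\pi(G)$. So $H=G$ and $|G/N|$ is odd. Since $|\Out(A_6)|=4$, it follows that $N_G(S_1)$ induces only inner automorphisms on $S_1$. Now Lemma \ref{l:frattini} with $K=A_5$ gives a contradiction.
\end{proof}

\subsection{The groups that occur}

\begin{prop}\label{p:yes}
Every group $S$ in the first column of Table \ref{tab:yes} is a composition factor of a prime spectrum minimal group.
\end{prop}

\begin{proof}
Take $X$ and $\sigma$ from Table \ref{tab:yes} and set $d=|X:S|$. We will choose a nonabelian simple group $Q$, a maximal subgroup $R$ of $Q$, an epimorphism $\theta:R\to X/S$ and a set $\rho$ so that Proposition \ref{p:ext} applies. For any such choice, $R$ is core-free, and condition (b) holds by Theorem \ref{t:primes}. Condition (c) also holds, because $\theta$ is nontrivial while every homomorphism from $Q$ to the soluble group $\Out(S)$ is trivial. So we only have to arrange that $\rho$ detects $Q$ and that
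\begin{equation}\label{e:disjoint}
\rho\cap\pi(S)=\sigma\cap\pi(Q)=\emptyset.
\end{equation}

First assume $S\neq\Sp_4(8)$, so that $2,3\notin\sigma$. Apply Lemma \ref{l:ell} with $\Pi=\pi(S)$. Let $Q=\Li_2(\ell)$ and let $\rho$ be the detecting set in part (ii) of that lemma. Then \eqref{e:disjoint} follows from part (i). Let $R$ be a Borel subgroup of $Q$. It is maximal and has a cyclic quotient of order $(\ell-1)/2$. This order is divisible by $d$, so $\theta$ exists.

Finally, let $S=\Sp_4(8)$. Here $d=2$, $\pi(S)=\{2,3,5,7,13\}$ and $\sigma=\{3,13\}$, so we need $|Q|$ to be prime to $3$. Take $Q={\rm Sz}(32)$, which has order $2^{10}\cdot 5^2\cdot 31\cdot 41$. By \cite{Atlas}, its maximal subgroups are
\[
2^{5+5}{:}31,\qquad 41{:}4,\qquad 25{:}4,\qquad D_{62}.
\]
Hence $\rho=\{31,41\}$ detects $Q$, and \eqref{e:disjoint} holds. We take $R=D_{62}$, which maps onto $X/S\cong C_2$.
\end{proof}

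\begin{proof}[Proof of Theorem \ref{t:main} and Corollary \ref{c:main}]
By Theorem \ref{t:lps}, a nonabelian simple group that appears in neither table is prime spectrum minimal, and the groups in the two tables are not. So Theorem \ref{t:main} follows from Propositions \ref{p:no} and \ref{p:yes}.

For the corollary, if $S\cong A_6$ or if $S$ has an invariant class as in the statement, then $S$ does not occur, by Proposition \ref{p:no} and Lemmas \ref{l:quot} and \ref{l:frattini}. Conversely, if $S\not\cong A_6$ does not occur, then it appears in Table \ref{tab:no}, and Lemma \ref{l:table} provides such a class.
\end{proof}

The examples in Remark 1(b) come from the proof of Proposition \ref{p:yes}, with $\rho=\{37,19\}$ when $\ell=37$ and $\rho=\{73,37\}$ when $\ell=73$.

\subsection{Nonsoluble length}

\begin{proof}[Proof of Theorem \ref{t:length}]
We construct groups $G_k$ by induction, with the following properties:
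\begin{itemize}
\item[{\rm (i)}] $G_k$ has a unique chief series, of length $k$, and all its factors are nonabelian. In particular, $G_k$ is perfect and has a unique minimal normal subgroup $N_k$.
\item[{\rm (ii)}] $G_k$ is detected by a set of primes, all at least $5$.
\item[{\rm (iii)}] Some subgroup $Y\leqs G_k$ satisfies $YN_k=G_k$ and has a subgroup of index $2$.
\end{itemize}
For $G_1$ we take any group $\Li_2(\ell)$ given by Lemma \ref{l:ell}, with $Y$ a Sylow $2$-subgroup.

Suppose $Q=G_k$ has been constructed, and let $\rho$ be a set as in (ii). Choose $R$ maximal among the subgroups that satisfy the conditions on $Y$ in (iii). Since $Q$ is perfect, $R\neq Q$. So $R$ does not contain $N_k$, and it is therefore core-free.

Apply Lemma \ref{l:ell} with $\Pi=\pi(Q)$ and $d=2$ to obtain a prime $\ell\equiv 1\pmod 4$. Set $S=\Li_2(\ell)$ and $X={\rm PGL}_2(\ell)=\Aut(S)$, and let $\sigma$ be the set that detects $S$ in Lemma \ref{l:ell}(ii). Let $\theta:R\to X/S\cong C_2$ be an epimorphism. Then $\rho\cap\pi(S)=\sigma\cap\pi(Q)=\emptyset$, and conditions (a) and (b) of Proposition \ref{p:ext} hold. If $\theta$ extended to a larger subgroup $R'$, then $R'$ would supplement $N_k$ and have a subgroup of index $2$, contrary to the choice of $R$. So (c) holds too.

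Let $G_{k+1}\leqs X\wr\Sym(n)$ be the group given by Proposition \ref{p:ext}, with $N_{k+1}=S^n$. Properties (i) and (ii) follow at once. For (iii), let $B$ be a Borel subgroup of $X$ and set $Y=G_{k+1}\cap(B\wr\Sym(n))$. Since $BS=X$, we have $YN_{k+1}=G_{k+1}$. Multiplying the coordinates modulo $B'$ defines a homomorphism
\[
B\wr\Sym(n)\longrightarrow B/B'\cong C_{\ell-1}.
\]
The image of $(B\cap S)^n\leqs Y$ has order $(\ell-1)/2$, which is even. Thus $Y$ has a cyclic quotient of even order, and hence a subgroup of index $2$. This completes the induction.

By (ii), each $G_k$ is prime spectrum minimal. By (i), its normal subgroups form a chain. Each quotient in this chain has a unique minimal normal subgroup, which is nonabelian, so the nonsoluble length of $G_k$ is $k$.
\end{proof}

\end{document}
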